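# Poisson transforms on trees and affine buildings: local inversion and sharp boundary regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bux, Hilgert and Weich inverted the Poisson transform on trees of bounded degree. They showed that an eigenfunction has moderate growth exactly when its boundary value lies in the dual of some Hölder space. We sharpen their theorem on trees and extend it to affine buildings of every rank, with no group action assumed. On buildings we obtain an inversion formula of bounded range, the exact Hölder exponent for automorphic eigenfunctions, norm equivalences without loss of exponents, and an $L^2$ range theorem of Strichartz type.

## 1. Introduction

Let $\mathfrak T$ be an infinite locally finite tree with root $o$, boundary $\Omega$ and degrees $q_x+1$. Write $|x|=d(o,x)$. For $z^2\notin\{0,1\}$, let $\mathcal E_z$ be the space of solutions of
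$$\sum_{y\sim x}f(y)=(z+q_xz^{-1})f(x).$$
For a finitely additive measure $\mu$ on the clopen subsets of $\Omega$, put $P_z\mu(x)=\int z^{\langle x,\omega\rangle}d\mu(\omega)$, where $\langle x,\omega\rangle$ is the horocycle bracket.

For $0<\vartheta<1$, give two ends the distance $\vartheta^n$ if their rays from $o$ share exactly $n$ edges. Write $\mu\in\mathcal F'_\vartheta$ if $\mu$ extends to a bounded functional on the Lipschitz functions. A function $f$ has *moderate growth* if $|f(x)|\le CK^{d(o,x)}$ for some $C,K$.

For trees of bounded degree, Bux, Hilgert and Weich [BHW] prove that $P_z$ is a bijection onto $\mathcal E_z$ with an explicit inverse, and that
$$P_z\mu\text{ has moderate growth}\iff \mu\in\mathcal F'_\vartheta\text{ for some }\vartheta. \tag{1}$$

### Previous results

- **Trees.** Bijectivity on homogeneous trees is classical [MZ1]. An edge version covering the exceptional parameters is in [AFH]. Hardy-type range theorems on homogeneous trees are in [KR, R]. The 2026 paper [AP] uses the regularity theorem of [BHW].
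- **Buildings.** For reductive $p$-adic groups, Kato [K1, K2] determined when the Poisson transform is bijective. Mantero and Zappa represented all eigenfunctions as Poisson transforms on buildings of type $\tilde A_2$ [MZ2], and treated the other rank two types in later papers. Hilgert, Kahl and Weich [HKW] recently developed the spectral theory of transfer operators on Lipschitz spaces in higher rank.
- **Symmetric spaces.** The models for our results are the moderate growth theorem [OS], the Hardy space theorem [BOS], and Kaizuka's proof of Strichartz's conjecture [Ka].

### New results

On trees we identify the image of each individual space $\mathcal F'_\vartheta$, and we determine when (1) holds. Let $s_k(v)$ be the number of descendants of $v$ in generation $k$. Put $\mathfrak q=\lim_k(\sup_v s_k(v))^{1/k}$; the limit exists by submultiplicativity.

**Theorem A.** *Let $z^2\notin\{0,1\}$.*

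*(a) If $\mathfrak T$ has bounded degree and $\vartheta\mathfrak q<|z|^2$, then*
$$P_z(\mathcal F'_\vartheta)=\Big\{f\in\mathcal E_z:\ \sum_x(\vartheta/|z|)^{|x|}|f(x)|<\infty\Big\}.$$

*(b) If $s_k(o)$ grows at most exponentially, then (1) holds, even if the degrees are unbounded.*

*If all degrees are at least $3$, then the inequality in (a) and the growth condition in (b) are also necessary.*

The main results are Theorems B–E, stated in §2. They hold on affine buildings of every rank, including exotic ones.

- Theorem B extends the inversion formula of [BHW]. For $p$-adic groups its bijectivity criterion is Kato's. What it adds is a uniform statement for all buildings and an inverse of bounded range.
- Theorem C extends (1) and gives the exact exponent for automorphic eigenfunctions.
- Theorems D and E are exact range theorems for Besov, Hardy and $L^2$ spaces.

To my knowledge, Theorem A is new, and Theorems C–E are new in rank at least two even for $p$-adic groups.

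## 2. Buildings: setting and statements

### Notation

Let $\Phi$ be a reduced irreducible root system of linear forms on a Euclidean space $\mathfrak a$. Write $\alpha_1,\dots,\alpha_r$ for the simple roots, $W_0$ for the Weyl group, $w_0$ for its longest element, $\mathfrak a^+$ for the closed dominant cone, and $C_0$ for the closed fundamental alcove.

Let $X$ be a thick, locally finite, regular building of the corresponding affine type, with its complete apartment system. *Regular* means that every panel of type $s$ lies in $q_s+1$ chambers. This is automatic for $r\ge2$.

Let $q_\alpha$ and $q'_\alpha$ be the parameters of the walls $\alpha=0$ and $\alpha=1$. Put
$$L=\{\lambda\in\mathfrak a:\ \alpha(\lambda)\in\mathbb Z\text{ for all }\alpha,\quad \alpha(\lambda)\in2\mathbb Z\text{ if }q_\alpha\ne q'_\alpha\},\qquad W=L\rtimes W_0 .$$
This is the lattice used in [P1, P2], where the case $q_\alpha\neq q'_\alpha$ is called type $BC_r$.

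Set $\beta_\alpha=\alpha^\vee$ if $q_\alpha=q'_\alpha$, and $\beta_\alpha=2\alpha^\vee$ otherwise. Then $L$ is the weight lattice of the root system $\{\beta_\alpha\}$. Its fundamental weights $\varpi_1,\dots,\varpi_r$ generate $L^+=L\cap\mathfrak a^+$. Put $\varpi=\sum_j\varpi_j$.

Define $q_w$ for $w\in W$ multiplicatively along reduced words, and put
$$N=\sum_{w\in W_0}q_w,\qquad q_*=q_{w_0}.$$
Let $t_\lambda$ be translation by $\lambda$. Let $\varrho$ be the positive character of $L$ with $\varrho(\lambda)^2=q_{t_\lambda}$ on $L^+$.

A *chart* is a map $\phi_0\circ w:\mathfrak a\to X$, where $\phi_0$ is a type-preserving isomorphism onto an apartment and $w\in W$. A *marked chamber* is the restriction $c=\phi|_{C_0}$ of a chart, and its *base* is $b(c)=\phi(0)$. Let $\mathcal C$ be the set of marked chambers and $V$ the set of their bases, the good vertices. The formula $\delta(\phi|_{C_0},\phi w|_{C_0})=w$ defines $\delta:\mathcal C\times\mathcal C\to W$.

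Let $\vec d(x,y)\in\mathfrak a^+$ be the vector distance, which is $1$-Lipschitz in each variable. Put $V_\lambda(x)=\{y\in V:\vec d(x,y)=\lambda\}$. Fix $o\in V$ and write $V_\lambda=V_\lambda(o)$. Let $\Omega$ be the set of chambers at infinity.

We use the following standard facts; see [AB, Theorem 5.73 and Chapter 11], [P1] and [P2].

**(F1)** For each $c$ there are $q_w$ marked chambers $c'$ with $\delta(c,c')=w$. If $\delta(c,c')=v$, $\delta(c',c'')=w$ and $\ell(vw)=\ell(v)+\ell(w)$, then $\delta(c,c'')=vw$. Every $\delta$-isometry from a subset of $W$ to $\mathcal C$ has the form $w\mapsto\phi w|_{C_0}$ for a chart $\phi$. The operators
$$T_wF(c)=\sum_{\delta(c,c')=w}F(c')$$
make $\mathbb C^{\mathcal C}$ a module over the Hecke algebra $H$ of $W$, with quadratic relations $(T_s-q_s)(T_s+1)=0$.

**(F2)** For $x\in V$ and $\omega\in\Omega$ there is a unique sector $\sigma_{x,\omega}:\mathfrak a^+\to X$, the restriction of a chart, with tip $x$ and direction $\omega$. If $y=\sigma_{x,\omega}(\lambda)$ with $\lambda\in L^+$, then $\sigma_{y,\omega}=\sigma_{x,\omega}\circ t_\lambda$. The Busemann cocycle is
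$$h(x,y;\omega)=\vec d(x,y')-\vec d(y,y'),$$
where $y'\in V$ is any vertex in both sectors. The difference $\vec d(x,y)-h(x,y;\omega)$ is a nonnegative integer combination of the $\alpha_j^\vee$. The sets $\Omega_x(y)=\{\omega:y\in\sigma_{x,\omega}(L^+)\}$ form a clopen basis of a compact topology independent of $x$.

**(F3)** We have $N_\lambda:=\#V_\lambda(x)\asymp\varrho(\lambda)^2$, with $N_\lambda=(N/q_*)\varrho(\lambda)^2$ for strictly dominant $\lambda$. There are probability measures $\nu_x$ on $\Omega$ such that
$$\nu_x(\Omega_x(y))=1/N_{\vec d(x,y)},\qquad d\nu_y/d\nu_x=\varrho(h(x,y;\cdot))^2 .$$
We write $\nu=\nu_o$.

Let $\mathcal A=\mathbb C[L]$, with basis $\theta_\lambda$, and let $Z=\mathcal A^{W_0}$. Define $\mathbf d_\alpha=1-\theta_{-\beta_\alpha}$ and
$$\mathbf n_\alpha=\begin{cases}1-q_\alpha^{-1}\theta_{-\alpha^\vee},&q_\alpha=q'_\alpha,\\[2pt] \big(1-(q_\alpha q'_\alpha)^{-1/2}\theta_{-\alpha^\vee}\big)\big(1+(q'_\alpha/q_\alpha)^{1/2}\theta_{-\alpha^\vee}\big),&q_\alpha\ne q'_\alpha .\end{cases}$$
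Put $\mathbf c_\alpha=\mathbf n_\alpha/\mathbf d_\alpha$, and let $\mathbf n,\mathbf d,\mathbf c$ be the products over the positive roots. The Weyl character operator
$$J(g)=\sum_{w\in W_0}w(g/\mathbf d)$$
is a $Z$-linear map $\mathcal A\to Z$. A character $\chi:L\to\mathbb C^\times$ extends to $\mathcal A$, and we write $\chi^w=\chi\circ w$.

**(F4)** (Macdonald's formula.) The elements $z_\lambda=\frac{q_*}{N\varrho(\lambda)}J(\mathbf n\theta_\lambda)$, $\lambda\in L^+$, form a basis of $Z$. For $y\in V_\lambda(x)$,
$$\varphi_\chi(\lambda):=\chi(z_\lambda)=\int(\chi\varrho)(h(x,y;\omega))\,d\nu_x(\omega).$$

Let $A_\lambda f(x)$ be the mean of $f$ over $V_\lambda(x)$. Let $\mathcal M$ be the space of finitely additive complex measures on the clopen subsets of $\Omega$. Define
$$\mathcal E_\chi=\{f\in\mathbb C^V: A_\lambda f=\varphi_\chi(\lambda)f\text{ for all }\lambda\in L^+\},$$
$$P_\chi\mu(x)=\int(\chi\varrho)(h(o,x;\omega))\,d\mu(\omega)\qquad(\mu\in\mathcal M).$$

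Put $c(x,\omega)=\sigma_{x,\omega}|_{C_0}$, and
$$\Omega(c)=\{\omega:c(b(c),\omega)=c\},\qquad \mathcal C_\lambda=\{c(\sigma_{o,\omega}(\lambda),\omega):\omega\in\Omega\}.$$
The elements of $\mathcal C_\lambda$ play the role of edges pointing away from $o$. We show in §3 that $\mathcal P_\lambda=\{\Omega(c):c\in\mathcal C_\lambda\}$ is a partition of $\Omega$. Let $E_\lambda\mu$ be the function equal to $\mu(U)/\nu(U)$ on each $U\in\mathcal P_\lambda$.

Give two points of $\Omega$ the distance $\vartheta^m$, where $m\ge0$ is least such that $\mathcal P_{m\varpi}$ separates them. Define $\mathcal F'_\vartheta$ from this metric as before.

On a homogeneous tree these are the objects of §1, with $z=(\chi\varrho)(\varpi)$ and $\chi(\mathbf n)=1-z^{-2}$.

### Statements

**Theorem B.** *For $P_\chi:\mathcal M\to\mathcal E_\chi$, injectivity, surjectivity and the condition $\chi(\mathbf n)\ne0$ are equivalent. With the operator $B_\chi\in H$ defined in (8),*
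$$\chi(\mathbf n)\,(\chi\varrho)(\lambda)\,\mu(\Omega(c))=(B_\chi P_\chi\mu)(c)\qquad(c\in\mathcal C_\lambda). \tag{2}$$
*There is $R_0$, depending only on $X$, such that $B_\chi f(c)$ involves only values of $f$ within distance $R_0$ of $b(c)$.*

**Theorem C.** *Let $\chi(\mathbf n)\ne0$ and $f=P_\chi\mu$.*

*(a) The function $f$ has moderate growth if and only if $\mu\in\mathcal F'_\vartheta$ for some $\vartheta\in(0,1)$.*

*(b) Suppose $f\ne0$ is invariant under a group $\Gamma$ of type-preserving automorphisms that has finite stabilizers and finitely many orbits on $\mathcal C$. Then $\mu\in\mathcal F'_\vartheta$ if and only if $\vartheta<|\chi(\varpi)|/\varrho(\varpi)$.*

Let $M_p(f,\lambda)$ be the $L^p$ norm of $f$ for the uniform probability measure on $V_\lambda$. For $1\le p,u\le\infty$ and a positive character $\tau$, define growth norms and Besov norms, possibly infinite, by
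$$\|f\|_{p,u;\tau}=\Big\|\frac{\varrho(\lambda)M_p(f,\lambda)}{\tau(\lambda)}\Big\|_{\ell^u(L^+)},\qquad \|\mu\|_{p,u;\tau}=\Big\|\frac{\|E_\lambda\mu\|_{L^p(\nu)}}{\tau(\lambda)}\Big\|_{\ell^u(L^+)} .$$

**Theorem D.** *Let $\chi(\mathbf n)\neq0$, $f=P_\chi\mu$ and $1\le p,u\le\infty$. The implied constants below do not depend on $\mu$.*

*(a) We have $\|f\|_{p,u;\tau|\chi|}\asymp\|\mu\|_{p,u;\tau}$ whenever*
$$\tau(\varpi_j-\alpha_j^\vee)<|\chi(\alpha_j^\vee)|\qquad(1\le j\le r). \tag{3}$$

*(b) Suppose $\chi^w(\mathbf n\mathbf d)\ne0$ for all $w\in W_0$, and put $\mu_w=P_{\chi^w}^{-1}f$. Then, for every positive character $\xi$,*
$$\|f\|_{p,u;\xi}\asymp\sum_{w\in W_0}\|\mu_w\|_{p,u;\xi/|\chi^w|}.$$

Taking $\tau=1$ and $u=\infty$ in (a) gives a Hardy space theorem, by martingale convergence. Suppose $|\chi(\alpha_j^\vee)|>1$ for all $j$. Then
$$M_p(f,\lambda)=O\big(|\chi(\lambda)|/\varrho(\lambda)\big)$$
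holds exactly when $\mu$ has a density in $L^p(\nu)$, for $p>1$, or is a complex Borel measure, for $p=1$.

On homogeneous trees, Theorem A shows that (3) is sharp for $p=u=1$. I do not claim that (3) is necessary in higher rank.

**Theorem E.** *Let $|\chi|=1$ and $\chi^w\ne\chi$ for all $w\ne1$. Let $f=P_\chi\mu$, and put*
$$I_R=\frac1{\#\{\lambda\in L^+:|\lambda|\le R\}}\sum_{x\in V,\ d(o,x)\le R}|f(x)|^2 .$$
*The following are equivalent:*

1. *$\mu=g\nu$ with $g\in L^2(\nu)$;*
2. *$\sup_\lambda\sum_{x\in V_\lambda}|f(x)|^2<\infty$;*
3. *$\liminf_{R\to\infty} I_R<\infty$.*

*In that case*
$$\lim_{R\to\infty} I_R=\frac{q_*}N\,|W_0|\,|\chi(\mathbf c)|^2\,\|g\|_2^2 .$$

## 3. Geometry of sectors

**Lemma 1.** *Let $\lambda\in L^+$, $\delta(c,c')=t_\lambda$ and $\omega\in\Omega(c')$. Then $\omega\in\Omega(c)$ and $b(c')=\sigma_{b(c),\omega}(\lambda)$. Consequently,*
$$\Omega(c)=\bigsqcup_{c':\,\delta(c,c')=t_\lambda}\Omega(c'). \tag{4}$$

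*Proof.* We may assume $\lambda\neq0$. Put $\sigma'=\sigma_{b(c'),\omega}$.

If $vC_0\subset\mathfrak a^+$, then $\ell(v)=\sum_{\alpha>0}\lfloor\alpha(a)\rfloor$ for any interior point $a$ of $vC_0$. Hence $\ell(t_\lambda v)=\ell(t_\lambda)+\ell(v)$ for these $v$. By (F1), the assignment
$$1\mapsto c,\qquad t_\lambda v\mapsto\sigma'v|_{C_0}$$
is an isometry, so it comes from a chart $\phi$. We have $\phi t_\lambda=\sigma'$ on $\mathfrak a^+$, and therefore $\phi|_{\mathfrak a^+}=\sigma_{b(c),\omega}$.

This proves the first assertion and shows that $c$ and $\omega$ determine $c'$. Conversely, any $\omega\in\Omega(c)$ lies in $\Omega(\sigma_{b(c),\omega}t_\lambda|_{C_0})$. ∎

The $N$ sets $\Omega(c)$ with $b(c)=o$ partition $\Omega$. By Lemma 1, $\mathcal P_\lambda$ is therefore a partition into $N\varrho(\lambda)^2$ nonempty cells, and $\mathcal P_{\lambda+\kappa}$ refines it for $\kappa\in L^+$.

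The partition $\mathcal P_\lambda$ refines $\{\Omega_o(y)\}_{y\in V_\lambda}$. By convexity, it is refined by $\{\Omega_o(y)\}_{y\in V_{\lambda+\varpi}}$. So its cells are clopen, and every clopen set is a union of cells of some $\mathcal P_{m\varpi}$.

Put $S=\sum_{w\in W_0}T_w$ and $e=S/N$. The operator $S$ sums over the marked chambers with a given base, so we identify $e\,\mathbb C^{\mathcal C}$ with $\mathbb C^V$.

The element $ST_{t_\lambda}S$ is supported on $W_0t_\lambda W_0$. Multiplying it on either side by $T_s$, for a simple $s\in W_0$, multiplies it by $q_s$. It is thus a multiple of $\sum_{w\in W_0t_\lambda W_0}T_w$. Hence the fibres of $b:\mathcal C_\lambda\to V_\lambda$ all have the same size, and
$$eT_{t_\lambda}e=\varrho(\lambda)^2A_\lambda\ \text{ on }\mathbb C^V,\qquad \nu(U)=\frac1{N\varrho(\lambda)^2}\quad(U\in\mathcal P_\lambda). \tag{5}$$
For the second formula, the uniform distributions on the $\mathcal P_\lambda$ are compatible by (4). They give the sets $\Omega_o(y)$, $y\in V_\lambda$, equal mass, so they define $\nu$.

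The next lemma bounds, in each direction separately, how far two parallel sectors run before they merge. Its velocity argument is in the spirit of the folded paths of [KM].

**Lemma 2.** *Let $x\in V_\lambda$, $\omega\in\Omega$ and $h=h(o,x;\omega)$. Write $\lambda-h=\sum_jD_j\alpha_j^\vee$, and put $\widehat D=\sum_jD_j\varpi_j$. Then $h+\widehat D\in L^+$ and*
$$\sigma_{x,\omega}(\widehat D)=\sigma_{o,\omega}(h+\widehat D).$$
*Moreover, $h(o,x;\cdot)$ is constant on the cell of $\mathcal P_{h+\widehat D}$ containing $\omega$.*

*Proof.* For $y\in V$, write
$$\vec d(o,y)-h(o,y;\omega)=\sum_iD_i(y)\alpha_i^\vee,\qquad D_i(y)\in\mathbb Z_{\ge0}.$$
Suppose $y$ is not in the sector $\sigma_{o,\omega}$. We claim that, for some $j$, the vertex $y'=\sigma_{y,\omega}(\varpi_j)$ satisfies $D_i(y')\le D_i(y)$ for all $i$, with strict inequality for $i=j$.

Choose a chart $\phi$ with $\phi(0)=o$ such that $\phi(\mathfrak a^+)$ contains the chamber $c(y,\omega)$. Then $c(y,\omega)=\phi\,t_\kappa w|_{C_0}$, with $\kappa=\vec d(o,y)$ and $w\in W_0$. If $w=1$, Lemma 1 would put $y$ in the sector $\sigma_{o,\omega}$. So $w\neq1$, and we can choose $j$ with $w\varpi_j\ne\varpi_j$.

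On each alcove, the map $\vec d(o,\sigma_{y,\omega}(\cdot))$ agrees with an element of $W$. Therefore the path $\gamma(t)=\vec d(o,\sigma_{y,\omega}(t\varpi_j))$ is continuous and piecewise affine, with velocities in $W_0\varpi_j$. Its initial velocity is $w\varpi_j$. Since $h(o,y';\omega)=h(o,y;\omega)+\varpi_j$,
$$\sum_i\big(D_i(y)-D_i(y')\big)\alpha_i^\vee=\int_0^1\big(\varpi_j-\gamma'(t)\big)\,dt .$$
The integrand is a nonnegative combination of simple coroots, because $\varpi_j$ is dominant. For small $t$ its $\alpha_j^\vee$-coefficient is positive, because $\langle\varpi_j,\varpi_j-w\varpi_j\rangle>0$ and $\varpi_j\perp\alpha_i^\vee$ for $i\neq j$. This proves the claim.

Start at $x$ and apply the claim repeatedly. Each index $j$ can be used at most $D_j$ times. We therefore reach the sector $\sigma_{o,\omega}$ at a vertex $\sigma_{x,\omega}(\kappa')$ with $\widehat D-\kappa'\in L^+$. By (F2), the vertex $x'=\sigma_{x,\omega}(\widehat D)$ also lies in that sector. Its coordinate there is $h+\widehat D$, by the definition of $h$.

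The cell in question is $\Omega(c(x',\omega))$. For $\omega'$ in this cell, Lemma 1 shows that $x'$ lies in both $\sigma_{o,\omega'}$ and $\sigma_{x,\omega'}$. Hence $h(o,x;\omega')=h$. ∎

Since $|h|\le|\lambda|$, we have $D_j\le C|\lambda|$. In particular, there is a constant $C_1$ such that $h(o,x;\cdot)$ is constant on the cells of $\mathcal P_{m\varpi}$ whenever $m\ge C_1d(o,x)$.

Now define
$$\mathcal R_\chi=\{F\in\mathbb C^{\mathcal C}:T_{t_\lambda}F=(\chi\varrho)(\lambda)F\text{ for all }\lambda\in L^+\},$$
$$Q_\chi\mu(c)=\int_{\Omega(c)}(\chi\varrho)(h(o,b(c);\omega))\,d\mu(\omega).$$
Then $P_\chi=SQ_\chi$, and
$$Q_\chi\mu(c)=(\chi\varrho)(\lambda)\,\mu(\Omega(c))\qquad(c\in\mathcal C_\lambda). \tag{6}$$
On trees, $Q_\chi$ is the edge Poisson transform of [AFH], up to conventions.

**Proposition 3.** *For every $\chi$, the map $Q_\chi:\mathcal M\to\mathcal R_\chi$ is bijective.*

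*Proof.* Lemma 1 and the cocycle identity give $Q_\chi\mu\in\mathcal R_\chi$. Formula (6) gives injectivity.

Given $F\in\mathcal R_\chi$, set $\mu(\Omega(c))=F(c)/(\chi\varrho)(\lambda)$ for $c\in\mathcal C_\lambda$. By (4), the eigenvalue equations say that these values are compatible with refinement. So they define an element $\mu\in\mathcal M$. The function $G=F-Q_\chi\mu$ lies in $\mathcal R_\chi$ and vanishes on every $\mathcal C_\lambda$.

Fix $c\in\mathcal C$. Each $c'$ with $\delta(c,c')=t_{m\varpi}$ equals $c(\sigma_{b(c),\omega}(m\varpi),\omega)$ for some $\omega$. By Lemma 2, for large $m$ all these $c'$ belong to $\bigcup_\lambda\mathcal C_\lambda$. Hence
$$(\chi\varrho)(m\varpi)\,G(c)=T_{t_{m\varpi}}G(c)=0 .$$
Thus $F=Q_\chi\mu$. ∎

## 4. Proof of Theorem B

We use two algebraic results.

**(F5)** (Bernstein's presentation [Lu, §3].) The assignment $\theta_\lambda\mapsto\varrho(\lambda)^{-1}T_{t_\lambda}$, for $\lambda\in L^+$, embeds $\mathcal A$ in $H$. We have $H=\bigoplus_{w\in W_0}\mathcal AT_w$, and $Z$ is central. For a simple root $\alpha$, $s=s_\alpha$ and $g\in\mathcal A$,
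$$g(T_s+1)-(T_s+1)\,s(g)=q_s\mathbf c_\alpha\,(g-s(g)).$$

**(F6)** ([St], [KL, §1].) Since $L$ is a weight lattice, $\mathcal A$ is free over $Z$ and the pairing $(g,g')\mapsto J(gg')$ is perfect. Fix dual bases $(a_i)$ and $(b_i)$, so that
$$g=\sum_iJ(gb_i)\,a_i=\sum_iJ(ga_i)\,b_i\qquad(g\in\mathcal A).$$

**Lemma 4.** *The following identities hold in $H$:*
$$S\,g\,e=q_*J(\mathbf ng)\,e\quad(g\in\mathcal A),\qquad\qquad \sum_ia_i\,S\,b_i=q_*\mathbf n . \tag{7}$$

*Proof.* Let $\pi$ be the action of $H$ on $He=\mathcal Ae\cong\mathcal A$. A direct computation gives $\mathbf c_\alpha+\mathbf c_{-\alpha}=1+q_\alpha^{-1}$. With (F5), this yields
$$\pi(T_s)-q_s=q_s\mathbf c_{-\alpha}(s-1).$$

Consequently, for $w\in W_0$, the operator $\pi(T_w)$ is a combination of the automorphisms $v\le w$, with coefficients in the fraction field of $\mathcal A$. The coefficient of $w$ is
$$q_w\prod_{\alpha>0,\ w^{-1}\alpha<0}\mathbf c_{-\alpha}\ne0 .$$
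Distinct field automorphisms are linearly independent, so $\pi$ is faithful.

Write $\pi(S)=\sum_w m_ww$. Then $m_{w_0}=q_*w_0(\mathbf c)$. The relation $(T_s-q_s)S=0$ gives $s\,\pi(S)=\pi(S)$ for every simple $s\in W_0$. Hence $m_w=q_*w(\mathbf c)$ for all $w$, that is, $\pi(S)g=q_*J(\mathbf ng)$. This is the first identity.

By (F6),
$$\pi\Big(\sum_ia_iSb_i\Big)g=q_*\sum_ia_iJ(\mathbf ngb_i)=q_*\mathbf ng .$$
The second identity follows because $\pi$ is faithful. ∎

By (5) and (7), $A_\lambda$ acts on $\mathbb C^V$ as $z_\lambda$. Therefore
$$\mathcal E_\chi=\{f:ef=f,\ \zeta f=\chi(\zeta)f\text{ for all }\zeta\in Z\},$$
$$\mathcal R_\chi=\{F:gF=\chi(g)F\text{ for all }g\in\mathcal A\}.$$
Since $Z$ is central, $S\mathcal R_\chi\subset\mathcal E_\chi$. Define
$$B_\chi=q_*^{-1}\sum_i\chi(b_i)\,a_i . \tag{8}$$
The $a_i$ are finitely many fixed elements of $H$, which gives the radius $R_0$.

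For $f\in\mathcal E_\chi$ and $g\in\mathcal A$, (F6) gives
$$q_*\,gB_\chi f=\sum_{i,k}\chi\big(b_iJ(ga_ib_k)\big)a_kf=\sum_k\chi(gb_k)a_kf=q_*\chi(g)B_\chi f .$$
So $B_\chi\mathcal E_\chi\subset\mathcal R_\chi$. The two identities (7), together with (F6), now give
$$SB_\chi=\chi(\mathbf n)\ \text{ on }\mathcal E_\chi,\qquad B_\chi S=\chi(\mathbf n)\ \text{ on }\mathcal R_\chi. \tag{9}$$
Combined with Proposition 3 and (6), this proves (2). It also proves that $P_\chi$ is bijective when $\chi(\mathbf n)\ne0$.

For the converse, we construct $f\in\mathcal E_\chi$ with $B_\chi f\ne0$. Fix $c_0\in\mathcal C$. By the building axioms, the functions depending only on $\delta(c_0,\cdot)$ form an $H$-submodule. For each linear form $\psi$ on $H$, exactly one such function $F_\psi$ satisfies $(TF_\psi)(c_0)=\psi(T)$ for all $T\in H$. Its value at distance $w$ is $\psi(T_w)/q_w$. By uniqueness, $T'F_\psi=F_{\psi(\,\cdot\,T')}$.

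Take $\psi(T)=\chi(J(\pi(T)1))$ and $f=F_\psi$. We have $\psi(Te)=\psi(T)$, and $\psi(T\zeta)=\chi(\zeta)\psi(T)$ for $\zeta\in Z$. So $f\in\mathcal E_\chi$. Moreover,
$$q_*B_\chi f(c_0)=\chi\Big(\sum_ib_iJ(a_i)\Big)=1 .$$

Now suppose $\chi(\mathbf n)=0$. By (9), $Q_\chi^{-1}B_\chi f$ is a nonzero element of $\ker P_\chi$. Also by (9), $B_\chi$ annihilates the image of $P_\chi$, so $f$ is not in that image. ∎

## 5. Proof of Theorem C

The next lemma is a form of the known identification of Lipschitz-free spaces over ultrametric spaces with $\ell^1$; compare [CD].

**Lemma 5.** *Let $\mathcal Q_0,\mathcal Q_1,\dots$ be successively finer finite clopen partitions that generate the topology of a compact Hausdorff space. Give two points the distance $\vartheta^m$ if they are first separated by $\mathcal Q_m$. Then*
$$\mu\in\mathcal F'_\vartheta\iff\sum_m\vartheta^m\sum_{U\in\mathcal Q_m}|\mu(U)|<\infty .$$

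*Proof.* Suppose the sum is finite. Choose points $\omega_U\in U$. For a locally constant $g$, put $g_m=\sum_{U\in\mathcal Q_m}g(\omega_U)1_U$. Then $g_m=g$ for large $m$, and $\|g_m-g_{m-1}\|_\infty\le\vartheta^m\operatorname{Lip}(g)$. Telescoping gives
$$|\mu(g)|\le C\big(\|g\|_\infty+\operatorname{Lip}(g)\big).$$
The Hahn–Banach theorem provides the extension.

Conversely, choose $\epsilon_U$ of modulus one with $\epsilon_U\mu(U)=|\mu(U)|$. The functions
$$\sum_{m\le M}\vartheta^m\sum_{U\in\mathcal Q_m}\epsilon_U1_U$$
have supremum norm at most $1/(1-\vartheta)$ and Lipschitz constant at most $2/(1-\vartheta)$. Applying $\mu$ to them bounds the partial sums. ∎

On the building, Lemma 5 says that
$$\mu\in\mathcal F'_\vartheta\iff\sum_m\vartheta^m\|E_{m\varpi}\mu\|_1<\infty. \tag{10}$$

Assume $\chi(\mathbf n)\neq0$, and put $F=Q_\chi\mu=B_\chi f/\chi(\mathbf n)$. By (5) and (6),
$$E_\lambda\mu=N\frac{\varrho(\lambda)}{\chi(\lambda)}F(c)\quad\text{on }\Omega(c),\qquad c\in\mathcal C_\lambda. \tag{11}$$
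We have $|F(c)|\le C\max\{|f(y)|:d(y,b(c))\le R_0\}$. Each vertex $y$ occurs here for boundedly many $c$. If $c\in\mathcal C_\lambda$, then $y\in V_\kappa$ with $|\kappa-\lambda|\le R_0$, and so $N_\kappa\asymp\#\mathcal C_\lambda$. Hence, for $1\le p\le\infty$,
$$\|E_\lambda\mu\|_p\le C\,\frac{\varrho(\lambda)}{|\chi(\lambda)|}\sum_{\kappa\in L^+,\ |\kappa-\lambda|\le R_0}M_p(f,\kappa). \tag{12}$$

**(a)** If $f$ has moderate growth, then (12) shows that $\|E_{m\varpi}\mu\|_1$ grows at most exponentially. So the series in (10) converges for small $\vartheta$.

Conversely, let $\mu\in\mathcal F'_\vartheta$ and take $m=\lceil C_1d(o,x)\rceil$. The kernel $(\chi\varrho)(h(o,x;\cdot))$ is constant on the cells of $\mathcal P_{m\varpi}$, and it is bounded by $K^{d(o,x)}$ for a fixed $K$. Thus
$$|f(x)|\le K^{d(o,x)}\|E_{m\varpi}\mu\|_1\le CK^{d(o,x)}\vartheta^{-m},$$
and $f$ has moderate growth.

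**(b)** The function $F$ is nonzero and $\Gamma$-invariant, hence bounded. Let $\bar F_m$ be the mean of $|F|$ on $\mathcal C_{m\varpi}$, and put $t=\vartheta\varrho(\varpi)/|\chi(\varpi)|$. By (10) and (11), $\mu\in\mathcal F'_\vartheta$ if and only if $\sum_m t^m\bar F_m<\infty$. This holds for $t<1$. It remains to show that $\sum_m\bar F_m=\infty$.

The operator $\varrho(\varpi)^{-2}T_{t_\varpi}$ defines a doubly stochastic Markov chain on $\mathcal C$. The induced chain on the finite set $\Gamma\backslash\mathcal C$ therefore has the strictly positive stationary measure $\Gamma c\mapsto1/|\Gamma_c|$. So all its states are recurrent.

By Lemma 1, one step of the chain takes the uniform distribution on $\mathcal C_{m\varpi}$ to the uniform distribution on $\mathcal C_{(m+1)\varpi}$. Since $\mu\neq0$, there are $m$ and $c\in\mathcal C_{m\varpi}$ with $F(c)\ne0$. Writing $p^{(k)}$ for the $k$-step transition probabilities on the quotient, we get
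$$\bar F_{m+k}\ge\frac{|F(c)|}{\#\mathcal C_{m\varpi}}\;p^{(k)}(\Gamma c,\Gamma c).$$
By recurrence, the sum of the right side over $k$ diverges. ∎

## 6. Proof of Theorem D

Inequality (12) gives, for every positive character $\tau$,
$$\|\mu\|_{p,u;\tau}\le C\|f\|_{p,u;\tau|\chi|}. \tag{13}$$

**(a)** We prove the reverse inequality. For $x\in V_\lambda$ and $h\in L$, put $U(x,h)=\{\omega:h(o,x;\omega)=h\}$.

For every character $\xi$ and every $\omega$, the function $P_\xi\delta_\omega$ lies in $\mathcal E_\xi$ and equals $1$ at $o$. Together with (F4), this gives
$$\sum_h(\xi\varrho)(h)\,\nu(U(x,h))=\varphi_\xi(\lambda)=\frac1{N_\lambda}\sum_{y\in V_\lambda}(\xi\varrho)(h(o,y;\omega)).$$
Comparing coefficients of these Laurent polynomials in $\xi$, we find that
$$m(\lambda,h):=\nu(U(x,h))=\frac{\#\{y\in V_\lambda:\omega\in U(y,h)\}}{N_\lambda}$$
depends on neither $x$ nor $\omega$. By Schur's test, the operator
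$$g\longmapsto\Big(x\mapsto\int_{U(x,h)}g\,d\nu\Big)$$
has norm at most $m(\lambda,h)$ from $L^p(\nu)$ to $L^p$ of the uniform probability measure on $V_\lambda$.

Write $\lambda-h=\sum_j D_j\alpha_j^\vee$, and put
$$\kappa(\lambda,D)=h+\widehat D=\lambda+\sum_jD_j(\varpi_j-\alpha_j^\vee).$$
By Lemma 2, a nonempty set $U(x,h)$ is a union of cells of $\mathcal P_{\kappa(\lambda,D)}$. So $\mu(U(x,h))=\int_{U(x,h)}E_{\kappa(\lambda,D)}\mu\,d\nu$, and
$$M_p(f,\lambda)\le\sum_{h:\ m(\lambda,h)>0}|\chi(h)|\,\varrho(h)\,m(\lambda,h)\,\|E_{\kappa(\lambda,D)}\mu\|_p. \tag{14}$$

By (3), we can choose $\epsilon>0$ such that
$$\eta_j:=(1+\epsilon)\frac{\tau(\varpi_j-\alpha_j^\vee)}{|\chi(\alpha_j^\vee)|}<1\qquad\text{for all }j.$$
Let $\xi$ be the positive character with $\xi(\alpha_j^\vee)=1+\epsilon$ for all $j$. Then $\xi^w(\mathbf d)\ne0$ and $\xi(w\lambda)\le\xi(\lambda)$ for all $w\in W_0$. So (F4) gives $\varphi_\xi(\lambda)\le C\xi(\lambda)/\varrho(\lambda)$. Since $(\xi\varrho)(h)\,m(\lambda,h)\le\varphi_\xi(\lambda)$, we obtain
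$$\varrho(\lambda)\varrho(h)\,m(\lambda,h)\le C(1+\epsilon)^{\sum_j D_j}.$$

Put $a(\kappa)=\|E_\kappa\mu\|_p/\tau(\kappa)$ on $L^+$, and $a=0$ on the rest of $L$. Then (14) becomes
$$\frac{\varrho(\lambda)M_p(f,\lambda)}{\tau(\lambda)|\chi(\lambda)|}\le C\sum_{D\in\mathbb Z_{\ge0}^r}\Big(\prod_j\eta_j^{D_j}\Big)\,a(\kappa(\lambda,D)).$$
For fixed $D$, the map $\lambda\mapsto\kappa(\lambda,D)$ is a translation. Minkowski's inequality therefore gives
$$\|f\|_{p,u;\tau|\chi|}\le C\prod_j(1-\eta_j)^{-1}\,\|\mu\|_{p,u;\tau}.$$

**(b)** We have $\mathcal E_{\chi^w}=\mathcal E_\chi$. By (8) and (F6),
$$q_*\sum_{w\in W_0}\frac{B_{\chi^w}f}{\chi^w(\mathbf d)}=\sum_i\chi(J(b_i))\,a_if=\sum_iJ(b_i)\,a_if=f .$$
Evaluate this on $\mathcal C_\lambda$ and use (11) for each $\chi^w$. The result is the exact expansion
$$f(\sigma_{o,\omega}(\lambda))=\frac{q_*}{N\varrho(\lambda)}\sum_{w\in W_0}\chi^w(\mathbf c)\,\chi^w(\lambda)\,E_\lambda\mu_w(\omega). \tag{15}$$
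It extends Macdonald's formula to arbitrary eigenfunctions. The underlying decomposition into $\mathcal A$-eigenvectors is the idea of Casselman's proof of that formula [C].

The $L^p(\nu)$ norm of the left side of (15) is $M_p(f,\lambda)$. The triangle inequality thus gives the upper bound for $\|f\|_{p,u;\xi}$. The lower bound is (13), applied to each $\chi^w$. ∎

## 7. Proof of Theorem E

Thickness and $|\chi|=1$ imply $\chi^w(\mathbf n)\ne0$ for all $w$. If $\chi(\beta_\alpha)=1$, then $s_\alpha$ fixes $\chi$, which is excluded. So $\chi^w(\mathbf d)\ne0$ for all $w$, and (15) applies. Since $\chi(\mathbf c_{-\alpha})=\overline{\chi(\mathbf c_\alpha)}$, all the numbers $\chi^w(\mathbf c)$ have the same modulus.

**1 ⇒ 2.** Put $k_x=(\chi\varrho)(h(o,x;\cdot))$. Since $P_\chi$ is injective, no nonzero linear form on the locally constant functions annihilates every $k_x$. So the $k_x$ span the locally constant functions. By the cocycle identity, (F3) and (F4),
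$$\int k_x\overline{k_y}\,d\nu=\int(\chi\varrho)(h(y,x;\omega))\,d\nu_y(\omega)=\varphi_\chi(\vec d(y,x)).$$
Hence $\mu$ has an $L^2$ density of norm at most $M$ if and only if
$$\Big|\sum_xa_xf(x)\Big|^2\le M^2\sum_{x,y}a_x\overline{a_y}\,\varphi_\chi(\vec d(y,x))$$
for all finitely supported families $(a_x)$.

This condition is unchanged when $\chi$ is replaced by $\chi^w$. So $\mu_w=g_w\nu$ with $\|g_w\|_2=\|g\|_2$. Now (15) and $N_\lambda\asymp\varrho(\lambda)^2$ give statement 2.

**2 ⇒ 3** is immediate.

**3 ⇒ 1.** By (12),
$$\|E_\lambda\mu\|_2^2\le C\sum_{|\kappa-\lambda|\le R_0}\ \sum_{x\in V_\kappa}|f(x)|^2 .$$
Fix $m$. We have $\|E_{m\varpi}\mu\|_2\le\|E_\lambda\mu\|_2$ for all $\lambda\in m\varpi+L^+$, and this set has density one in $L^+$. Averaging over $|\lambda|\le R-R_0$ gives
$$\|E_{m\varpi}\mu\|_2^2\le C\liminf_{R\to\infty} I_R,$$
with $C$ independent of $m$. The martingale $(E_{m\varpi}\mu)_m$ is thus bounded in $L^2$, and its limit is a density for $\mu$.

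**The limit.** By (15) and (F3), for strictly dominant $\lambda$,
$$\sum_{x\in V_\lambda}|f(x)|^2=\frac{q_*}N\Big\|\sum_w\chi^w(\mathbf c)\,\chi^w(\lambda)\,E_\lambda\mu_w\Big\|_2^2 .$$
Given $\epsilon>0$, there is $m\geq1$ such that $\|E_\lambda\mu_w-g_w\|_2<\epsilon$ for all $w$ and all $\lambda\in m\varpi+L^+$. The remaining $\lambda$ have density zero, and their terms are bounded by statement 2. So, in computing $\lim I_R$, we may replace $E_\lambda\mu_w$ by $g_w$.

The sets $\{\lambda\in L^+:|\lambda|\le R\}$ form a Følner family in $L$. The mean of a nontrivial unitary character over them therefore tends to zero. Since the $\chi^w$ are distinct, the cross terms vanish in the limit. The diagonal terms give $\frac{q_*}N|W_0|\,|\chi(\mathbf c)|^2\|g\|_2^2$. ∎

## 8. Proof of Theorem A

The proof in [BHW, §4] that $P_z$ is bijective uses only local finiteness. Let $f=P_z\mu$ and $g(v)=z^{-|v|}f(v)$. Write $v^-$ for the parent of $v$, and $\Omega_v$ for the set of ends whose ray from $o$ passes through $v$. The inversion formula of [BHW] reads
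$$g(o)=\mu(\Omega),\qquad g(v)-z^{-2}g(v^-)=(1-z^{-2})\,\mu(\Omega_v)\quad(v\neq o). \tag{16}$$

Let $Y$ be the $\ell^1$ space on the vertices with weight $\vartheta^{|v|}$. By Lemma 5, $\mu\in\mathcal F'_\vartheta$ if and only if the function $v\mapsto\mu(\Omega_v)$ belongs to $Y$.

**(a)** The assertion is that $\mu\in\mathcal F'_\vartheta$ if and only if $g\in Y$. Put $Ug(v)=g(v^-)$ and $Ug(o)=0$. Then
$$\|U^k\|_{Y\to Y}=\vartheta^k\sup_vs_k(v),$$
so $U$ has spectral radius $\vartheta\mathfrak q$. If $\vartheta\mathfrak q<|z|^2$, then $1-z^{-2}U$ is invertible on $Y$. Since (16) determines $g$ uniquely, the assertion follows.

For necessity, suppose that all degrees are at least $3$ and that the asserted equality holds. The measures in $\mathcal F'_\vartheta$ form a closed subspace of $Y$. By the closed graph theorem, $\mu\mapsto g$ is bounded on this subspace.

Let $|x|\ge2$ and $v=x^-$. Choose $\omega\in\Omega_v\setminus\Omega_x$ and $\omega'\in\Omega_{v^-}\setminus\Omega_v$. The measure $\delta_\omega-\delta_{\omega'}$ has norm $2\vartheta^{|v|}/(1-\vartheta)$ in $Y$. By (16), the corresponding $g$ equals $(1-z^{-2})z^{-2(k+1)}$ on the descendants of $x$ in generation $k$. With $t=\vartheta/|z|^2$, we conclude that
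$$\sum_{k\geq0}s_k(x)t^k\le C$$
uniformly for $|x|\geq 2$. After enlarging $C>1$, this holds for all $x$.

Put $R_n=\sum_{k\ge n}s_k(x)t^k$. Applying the last bound to each descendant of $x$ in generation $n$ gives
$$R_n\le Cs_n(x)t^n=C(R_n-R_{n+1}).$$
Hence $s_n(x)t^n\le R_n\le C(1-1/C)^n$, uniformly in $x$. Thus $t\mathfrak q<1$.

**(b)** By (16), $f$ has moderate growth if and only if $|\mu(\Omega_v)|\le CK^{|v|}$ for some $C,K$. Every $\mu\in\mathcal F'_\vartheta$ satisfies such a bound. Conversely, if $s_k(o)\le CG^k$, then this bound gives $\mu\in\mathcal F'_\vartheta$ for all $\vartheta<\min(1,1/(KG))$.

For necessity, suppose all degrees are at least $3$. By repeated use of $1=e^{i\pi/3}+e^{-i\pi/3}$, a complex number of modulus one is a sum of $k$ such numbers, for any $k\ge2$. We can therefore construct, generation by generation, a finitely additive $\mu$ with $|\mu(\Omega_v)|=1$ for all $v$. Its Poisson transform has moderate growth. If (1) holds, Lemma 5 gives $\sum_k\vartheta^ks_k(o)<\infty$ for some $\vartheta$. So $s_k(o)$ grows at most exponentially. ∎
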